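\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{a4wide}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\op}[1]{\|#1\|_{2\to 2}}
\newcommand{\Lq}[1]{\Bigl\|\,#1\,\Bigr\|_{L_q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of fast metric embedding into the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
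Dirksen, Mendelson and Stollenwerk showed that a double circulant matrix, followed by random thresholding, embeds any bounded subset of $\R^n$ into a Hamming cube with a small additive error. Up to logarithmic factors, it needs no more bits than a Gaussian matrix. We give a short proof of their theorem that uses only textbook inequalities.

Everything we need about the matrix is derived from one estimate: a single Gaussian circulant matrix with random column signs maps any set to well-spread vectors. The argument requires no restricted isometry theorem, no column randomization theorem and no generic chaining. It also removes the logarithmic losses from the range of the thresholds and from the relation between the number of bits and $n$.
\end{abstract}

\section{Introduction}

A binary embedding replaces each point of a set $T\subset\R^n$ by a string of $m$ bits, so that Euclidean distances can be read off from Hamming distances. A natural construction is
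\begin{equation}\label{eq:f}
f(x)=\sign(Ax+\tau),
\end{equation}
where $A$ is a random $m\times n$ matrix, $\tau$ is an independent vector distributed uniformly in $[-\lambda,\lambda]^m$, and the sign is taken in each coordinate. For a Gaussian matrix, the number of bits that this map requires was determined, up to logarithmic factors, in \cite{DMS21}. But a Gaussian matrix takes $mn$ operations to apply. Dirksen, Mendelson and Stollenwerk \cite{DMS22} proved that it can be replaced by a product of circulant and diagonal matrices, which takes $O(n\log n)$ operations. Their proof is long, and it builds on several substantial results about structured random matrices.

\begin{tcolorbox}
The purpose of this article is to prove the embedding theorem of \cite{DMS22} directly, from concentration, comparison, decoupling and one entropy integral.
\end{tcolorbox}

\subsection{Main result}

Throughout, $n\geq2$ and indices are taken modulo $n$. Let $(x\circledast y)_i=\sum_jx_{i-j}y_j$, let $\Gamma_x$ be the matrix of $y\mapsto x\circledast y$, and let $D_x$ be the diagonal matrix with diagonal $x$. Fix any set $I$ of $m\leq n$ coordinates, and let $R_I$ be the restriction to $I$. Let $G$ be a standard Gaussian vector in $\R^n$ and let $\eps,\eps',\eps''$ be uniform in $\{-1,1\}^n$, all independent.

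\begin{Definition}[\cite{DMS22}]
The \emph{double circulant matrix} is
$$
A=R_I\Gamma_G\Psi,\qquad\text{where}\qquad \Psi=\frac{1}{\sqrt n}D_{\eps''}\Gamma_{\eps'}D_\eps .
$$
\end{Definition}

For a nonempty bounded set $K$, put $\cR(K)=\sup_{x\in K}\|x\|_2$ and $\ell_*(K)=\E\sup_{x\in K}|\inr{G,x}|$. Let $\cN(K,t)$ be the least number of open Euclidean balls of radius $t$, centered in $K$, that cover $K$. (The nets in \cite{DMS21,DMS22} are also subsets of the set they cover.) With $d_H$ denoting the Hamming distance, the quantity to be estimated is
$$
\Delta=\sup_{x,y\in T}\Bigl|\frac{\sqrt{2\pi}\lambda}{m}d_H(f(x),f(y))-\|x-y\|_2\Bigr|,
$$
where $f$ is the map \eqref{eq:f} generated by the double circulant matrix.

\begin{tcolorbox}
\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\gamma\geq1$ and put
$$
c_0=C(\gamma\log n)^3,\qquad c_1=C,\qquad c_2=1,\qquad c_3=C(\gamma\log n)^7.
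$$
Let $T\subset RB_2^n$, $0<\delta<R/2$, $\lambda\geq c_1R\sqrt{\log(R/\delta)}$ and $\theta=\delta/(c_0\sqrt{\log(e\lambda/\delta)})$. If $n\geq c_2m$ and
\begin{equation}\label{eq:m}
m\geq c_3\Bigl(\lambda^2\frac{\log\max\{\cN(T,\theta),2\}}{\delta^2}+\lambda\frac{\ell_*^2((T-T)\cap\theta B_2^n)}{\delta^3}\Bigr),
\end{equation}
then $\Delta\leq\delta$ with probability at least $1-n^{-\gamma}$.
\end{Theorem}
\end{tcolorbox}

This is Theorem~1.3 of \cite{DMS22}, where $c_0,\ldots,c_3$ are unspecified polynomials in $\gamma$ and $\log n$. The maximum in \eqref{eq:m} does not appear there. It has an effect only when $\cN(T,\theta)=1$, and Appendix~\ref{app} shows that in this degenerate case the statement is false without it.

We obtain Theorem~\ref{thm:main} from a moment estimate in which the parameters are unconstrained. We write $a\lesssim b$ if $a\leq cb$ for an absolute constant $c$.

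\begin{tcolorbox}
\begin{Theorem}\label{thm:moment}
Let $T\subset RB_2^n$, $\lambda,\theta>0$ and $m\leq n$. Put $N=\cN(T,\theta)$ and $K_\theta=(T-T)\cap\theta B_2^n$. For every integer $q\geq\log_2n$,
$$
\|\Delta\|_{L_q}\lesssim(\lambda+q^3R)\sqrt{\frac{q+\log N}{m}}+\Bigl(\frac{q^5\lambda\,\ell_*^2(K_\theta)}{m}\Bigr)^{1/3}+q^3\theta+Re^{-\lambda^2/(2R^2)}.
$$
\end{Theorem}
\end{tcolorbox}

\subsection{One circulant matrix does the work}

For $w\in\C^n$ and an integer $k\geq1$, let $\|w\|_{[k]}=\max_{|J|\leq k}(\sum_{i\in J}|w_i|^2)^{1/2}$. A vector is well spread when this norm is small. The central estimate, Theorem~\ref{thm:spread}, says that
\begin{equation}\label{eq:informal}
\sup_{x\in K}\|\Gamma_GD_\eps x\|_{[k]}\ \text{ is at most }\ \ell_*(K)+\cR(K)\sqrt k,\ \text{ up to logarithmic factors.}
\end{equation}
No isometric property enters its proof. One splits a vector into a few large coordinates and a flat remainder, and applies the Cauchy--Schwarz inequality to the former and the contraction principle to the latter.

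The embedding requires three facts about $A$, and each follows from \eqref{eq:informal}.
\begin{enumerate}[label=(\roman*)]
\item \emph{$A$ spreads the small differences $K_\theta$.} Here the inner circulant is treated as an arbitrary matrix of bounded norm.
\item \emph{The Fourier transform of $\Psi x$ is well spread for $x$ in a net.} The inner circulant spreads $x$, and random signs followed by a unitary map preserve that property.
\item \emph{$\Psi$ almost preserves the norms of points in a net.} After decoupling, the error is a bilinear form in a product of two circulant matrices. That product is again circulant.
\end{enumerate}
Thus the only matrix that we ever analyze on sparse vectors is $\Gamma_G$.

\subsection{Related work}

\textbf{The original proof.} The argument in \cite{DMS22} introduces a notion of strong regularity and verifies it for two different products of random matrices. It uses the bound on suprema of chaos processes and the restricted isometry theorem from \cite{KMR14}, the column randomization theorem from \cite{Men21}, a modification of an estimate from \cite{DM18}, and the generic embedding theorem from \cite{DMS21}. None of these results is invoked below. We do keep two ideas from that line of work. The treatment of the thresholds in Section~\ref{sec:generic} follows \cite{DMS21}, and the removal of large Fourier coefficients in Section~\ref{sec:conv} is taken from \cite[Section~5]{DMS22}. We know of no other proof of Theorem~\ref{thm:main}.

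\medskip\noindent
\textbf{Circulant matrices on sparse vectors.} Lemma~\ref{lem:sparse} is known, being a Gaussian case of the estimate from \cite{DM18} that is used in \cite{DMS22}. We prove it by combining Maurey's empirical method \cite{Car85} with Dudley's integral, as Rudelson and Vershynin did for partial Fourier matrices \cite{RV08}.

\medskip\noindent
\textbf{Random signs.} The splitting behind Lemma~\ref{lem:signs} is classical for Rademacher sums \cite{MS90}. Related splittings underlie the passage from sparse vectors to general sets in \cite{AL13,KW11,Men21}, and Bartl and Mendelson \cite{BM21} combine them with decoupling. Sun and Xu \cite{SX26} use thresholding, Gaussian comparison and moment bounds over sparse nets to study products of Hadamard matrices. Our contribution is the reduction of (i)--(iii) to \eqref{eq:informal}, together with a direct proof of that estimate.

\subsection{Notation and standard facts}

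From now on $q\geq\log_2n$ is a fixed integer. We often estimate an $L_q$ norm conditionally on some of the independent variables and then integrate over the rest. Every supremum involving $d_H$ is bounded below in the text by an explicit measurable majorant, so no measurability issues arise.

Let $\cF$ be the unnormalized discrete Fourier transform. Then $\|\cF x\|_2=\sqrt n\|x\|_2$ and $\op{\Gamma_x}=\|\cF x\|_\infty\leq\|x\|_1$. Let $\Sigma_k$ be the set of vectors in $B_2^n$ with at most $k$ nonzero coordinates, so that $\|w\|_{[k]}=\sup_{v\in\Sigma_k}|\inr{w,v}|$ for real $w$.

Fewer than $k$ coordinates of a vector $w\in\C^n$ exceed $\|w\|_{[k]}/\sqrt k$ in modulus. Collecting those coordinates in $w^\sharp$ gives
\begin{equation}\label{eq:split}
w=w^\sharp+w^\flat,\qquad\|w^\sharp\|_2\leq\|w\|_{[k]},\qquad\|w^\flat\|_\infty\leq\|w\|_{[k]}/\sqrt k .
\end{equation}

We use the following five facts, in which $p\geq1$.

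\begin{enumerate}[label=(F\arabic*)]
\item \emph{Union bound.} If $p\geq q$ and $|J|\leq10^p$, then $\|\max_{j\in J}|Z_j|\|_{L_q}\leq10\max_{j\in J}\|Z_j\|_{L_p}$. (Bound the $p$-th power of the maximum by the sum of the $p$-th powers.)

\item \emph{Gaussian concentration and Hoeffding's inequality} (see \cite{Ver18}). If $F:\R^n\to\R$ is $a$-Lipschitz, then $\|F(G)-\E F(G)\|_{L_p}\lesssim a\sqrt p$. If $X_1,\ldots,X_\ell$ are independent, real or complex, and $|X_i|\leq a$, then $\|\sum_i(X_i-\E X_i)\|_{L_p}\lesssim a\sqrt{\ell p}$.

\item \emph{Contraction.} For a seminorm $F$ on $\R^n$ and $M\in\R^{n\times n}$,
$$
\sqrt{2/\pi}\,\|F(M\eps)\|_{L_p}\leq\|F(MG)\|_{L_p}\leq\op M\|F(G)\|_{L_p}.
$$
Both bounds are Jensen's inequality. For the first, $\E(G\mid\sign G)=\sqrt{2/\pi}\,\sign G$. For the second, if $\op M\leq1$ and $G'$ is an independent copy of $G$, then $MG+(\mathrm{Id}-MM^T)^{1/2}G'$ is distributed as $G$.

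\item \emph{Decoupling} \cite[Theorem~8.11]{FR13}. If the $z_{ij}$ belong to a finite-dimensional normed space and $\tilde\eps$ is an independent copy of $\eps$, then
$$
\E\Bigl\|\sum_{i\neq j}\eps_i\eps_jz_{ij}\Bigr\|^p\leq4^p\,\E\Bigl\|\sum_{i,j}\eps_i\tilde\eps_jz_{ij}\Bigr\|^p .
$$

\item \emph{Dudley's inequality} \cite[Theorem~5.22]{Wai19}. If $0\in K\subset aB_2^n$ and $0<t_0\leq a$, then
$$
\ell_*(K)\lesssim t_0\sqrt n+\int_{t_0}^{2a}\sqrt{\log\cN(K,t)}\,dt .
$$
\end{enumerate}

Since $n\leq2^q$, applying (F1) and (F2) to the Fourier coefficients shows that
\begin{equation}\label{eq:opnorm}
\bigl\|\,\op{\Gamma_\xi}\bigr\|_{L_q}=\bigl\|\,\|\cF\xi\|_\infty\bigr\|_{L_q}\lesssim\sqrt{nq}\qquad\text{for }\xi=G\text{ or }\xi=\eps'.
\end{equation}
In the same way, $\ell_*(S)\lesssim\cR(S)\sqrt p$ whenever $p\geq q$ and $|S|\leq10^p$.

\section{A generic estimate for random thresholds}\label{sec:generic}

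Let $T_\theta\subset T$ be a $\theta$-net of cardinality $N$, and for $x\in T$ let $\pi x$ be a nearest point in $T_\theta$. Thus $x-\pi x\in K_\theta$. Let $\phi(t)=\max\{-\lambda,\min\{t,\lambda\}\}$, applied to vectors coordinatewise, and set
$$
H(x,y)=\frac1m\|\phi(Ax)-\phi(Ay)\|_1 .
$$
We keep the truncation $\phi$ until the very end, when its effect becomes a one-dimensional Gaussian integral.

\begin{Lemma}\label{lem:generic}
Let $A$ be any fixed $m\times n$ matrix, let $k\geq1$ be an integer, and let $p\geq q$ satisfy $N^2\leq10^p$. Put $\eta=k^{-1/2}\sup_{z\in K_\theta}\|Az\|_{[k]}$. Then, with respect to $\tau$,
$$
\Lq{\sup_{x,y\in T}\Bigl|\frac{2\lambda}{m}d_H(f(x),f(y))-H(\pi x,\pi y)\Bigr|}\lesssim\lambda\sqrt{\frac pm}+\eta+\frac{\lambda(k-1)}{m}.
$$
\end{Lemma}

\begin{proof}
The probability that $a+\tau_i$ and $b+\tau_i$ have different signs is $|\phi(a)-\phi(b)|/(2\lambda)$. Hence $\frac{2\lambda}{m}d_H(f(x),f(y))$ has mean $H(x,y)$, and by (F1) and (F2),
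$$
\Lq{\max_{x,y\in T_\theta}\Bigl|\frac{2\lambda}{m}d_H(f(x),f(y))-H(x,y)\Bigr|}\lesssim\lambda\sqrt{\frac pm}.
$$
By the triangle inequality for $d_H$, it remains to control $d_H(f(x),f(\pi x))$. At most $k-1$ coordinates of $A(x-\pi x)$ exceed $\eta$ in modulus. At any other coordinate, $f(x)$ and $f(\pi x)$ can differ only if $|(A\pi x)_i+\tau_i|\leq\eta$. Therefore
$$
\sup_{x\in T}d_H(f(x),f(\pi x))\leq k-1+\max_{z\in T_\theta}\bigl|\{i:|(Az)_i+\tau_i|\leq\eta\}\bigr| .
$$
Each cardinality on the right is a sum of $m$ independent indicators, each of mean at most $\eta/\lambda$. By (F1) and (F2), the maximum has $L_q$ norm $\lesssim m\eta/\lambda+\sqrt{mp}$. Multiplying by $2\lambda/m$ completes the proof.
\end{proof}

\section{Circulant matrices spread arbitrary sets}\label{sec:spread}

The main result of this section is the precise form of \eqref{eq:informal}.

\begin{tcolorbox}
\begin{Theorem}\label{thm:spread}
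Let $\xi=G$ or $\xi=\eps'$. For every bounded $K\subset\R^n$ and every integer $k\geq1$,
$$
\Lq{\sup_{x\in K}\|\Gamma_\xi D_\eps x\|_{[k]}}\lesssim q^2\bigl(\ell_*(K)+\cR(K)\sqrt{kq}\bigr).
$$
\end{Theorem}
\end{tcolorbox}

The proof rests on two lemmas, one for each factor of $\Gamma_\xi D_\eps$.

\begin{Lemma}\label{lem:sparse}
For every integer $s\geq1$,
$$
\Lq{\sup_{u,v\in\Sigma_s}|\inr{\Gamma_Gu,v}|}\lesssim q^2\sqrt s .
$$
\end{Lemma}

\begin{proof}
We may assume that $s\leq n$. We have $\inr{\Gamma_Gu,v}=\inr{G,\check u\circledast v}$, where $\check u_i=u_{-i}$. So the supremum equals $\sup_{z\in\mathcal C}|\inr{G,z}|$ for $\mathcal C=\{u\circledast v:u,v\in\Sigma_s\}$. Since $\|u\|_1\leq\sqrt s$ on $\Sigma_s$, we have $\cR(\mathcal C)\leq\sqrt s$. By (F2), it suffices to show that $\ell_*(\mathcal C)\lesssim q^2\sqrt s$.

Fix $u\in\Sigma_s$. Let $X$ equal $\sqrt s\,\sign(u_i)e_i$ with probability $|u_i|/\sqrt s$ for each $i$, and $0$ with the remaining probability. Then $\E X=u$ and $\|\cF X\|_\infty\leq\sqrt s$. If $\bar X$ is the average of $\ell$ independent copies of $X$, then (F1) and (F2) give
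$$
\E\|\cF(\bar X-u)\|_\infty\lesssim\sqrt{sq/\ell}.
$$
Given $0<t\leq2\sqrt s$, choose $\ell\lesssim sq/t^2$, independently of $u$, so that this expectation is at most $t/5$. All possible values of $\bar X$ lie in a set of cardinality at most $(2n+1)^\ell$ that does not depend on $u$. Hence $\Sigma_s$ can be partitioned into at most $(2n+1)^\ell$ classes of diameter at most $2t/5$ in the norm $\|\cF\cdot\|_\infty$. For $u,v,u',v'\in\Sigma_s$,
$$
\|u\circledast v-u'\circledast v'\|_2\leq\|\cF(u-u')\|_\infty+\|\cF(v-v')\|_\infty .
$$
Choosing a representative of each class therefore shows that
$$
\log\cN(\mathcal C,t)\leq2\ell\log(2n+1)\lesssim sq^2/t^2 .
$$
By (F5), $\ell_*(\mathcal C)\lesssim1+q\sqrt s\int_{1/\sqrt n}^{2\sqrt s}dt/t\lesssim q^2\sqrt s$.
\end{proof}

\begin{Lemma}\label{lem:signs}
Let $p\geq q$ be an integer, let $V\subset\R^n$ satisfy $|V|\leq10^p$, and let $K\subset\R^n$ be bounded. Then
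$$
\Lq{\max_{w\in V}\sup_{x\in K}|\inr{w,D_\eps x}|}\lesssim\Bigl(\cR(K)+\frac{\ell_*(K)}{\sqrt p}\Bigr)\max_{w\in V}\|w\|_{[p]} .
$$
\end{Lemma}

\begin{proof}
Let $F(z)=\sup_{x\in K}|\inr{z,x}|$, a seminorm that is $\cR(K)$-Lipschitz. Split $w\in V$ as in \eqref{eq:split}, with $k=p$. Then
$$
\sup_{x\in K}|\inr{w,D_\eps x}|=F(D_w\eps)\leq\cR(K)\|w^\sharp\|_2+F(D_{w^\flat}\eps).
$$
The first term is at most $\cR(K)\|w\|_{[p]}$. By (F3) and (F2),
$$
\|F(D_{w^\flat}\eps)\|_{L_p}\lesssim\|w^\flat\|_\infty\|F(G)\|_{L_p}\lesssim\frac{\|w\|_{[p]}}{\sqrt p}\bigl(\ell_*(K)+\cR(K)\sqrt p\bigr).
$$
Now apply (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
For fixed $\eps$, the supremum is a seminorm of $\xi$, so by (F3) we may assume that $\xi=G$. Put $p=kq$. Take a $1/2$-net of the unit sphere of each coordinate subspace of dimension $\min\{k,n\}$. Their union is a set $U\subset\Sigma_k$ with $|U|\leq(5n)^k\leq10^p$, and $\|z\|_{[k]}\leq2\max_{v\in U}|\inr{z,v}|$ for all $z\in\R^n$. Thus
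$$
\sup_{x\in K}\|\Gamma_GD_\eps x\|_{[k]}\leq2\max_{v\in U}\sup_{x\in K}|\inr{\Gamma_G^Tv,D_\eps x}| .
$$
Apply Lemma~\ref{lem:signs}, conditionally on $G$, to $V=\Gamma_G^TU$. Since $U\subset\Sigma_p$,
$$
\max_{w\in V}\|w\|_{[p]}\leq\sup_{u,v\in\Sigma_p}|\inr{\Gamma_Gu,v}|,
$$
and by Lemma~\ref{lem:sparse} the right-hand side has $L_q$ norm $\lesssim q^2\sqrt p$.
\end{proof}

Fact (i) from the introduction follows at once.

\begin{Corollary}\label{cor:osc}
For every bounded $K\subset\R^n$ and every integer $k\geq1$, the double circulant matrix satisfies
$$
\Lq{\sup_{x\in K}\|Ax\|_{[k]}}\lesssim q^{5/2}\bigl(\ell_*(K)+\cR(K)\sqrt{kq}\bigr).
$$
\end{Corollary}

\begin{proof}
Write $A=R_I\Gamma_GD_{\eps''}M$ with $M=n^{-1/2}\Gamma_{\eps'}D_\eps$. Conditionally on $M$, apply Theorem~\ref{thm:spread} to $\Gamma_GD_{\eps''}$ and the set $MK$. We have $\cR(MK)\leq\op M\cR(K)$ and, by (F3), $\ell_*(MK)\leq\op M\ell_*(K)$. By \eqref{eq:opnorm}, $\op M$ has $L_q$ norm $\lesssim\sqrt q$.
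\end{proof}

\section{The inner factor of the double circulant matrix}\label{sec:inner}

We turn to facts (ii) and (iii).

\begin{tcolorbox}
\begin{Theorem}\label{thm:inner}
Let $r\geq1$ be an integer, put $p=rq$, and let $S\subset\R^n$ satisfy $|S|\leq10^p$. Then
\begin{align}
\Lq{\max_{x\in S}\|\cF\Psi x\|_{[r]}}&\lesssim q^{5/2}\cR(S)\sqrt p,\label{eq:fourier}\\
\Lq{\max_{x\in S}\bigl|\|\Psi x\|_2-\|x\|_2\bigr|}&\lesssim q^{3}\cR(S)\sqrt{p/n}.\label{eq:norms}
\end{align}
\end{Theorem}
\end{tcolorbox}

\begin{proof}
By homogeneity, we may assume that $S$ consists of unit vectors. Then $\ell_*(S)\lesssim\sqrt p$, and Theorem~\ref{thm:spread} with $k=p$ gives
\begin{equation}\label{eq:finite}
\Lq{\max_{x\in S}\|\Gamma_\xi D_\eps x\|_{[p]}}\lesssim q^{5/2}\sqrt p\qquad\text{for }\xi=G\text{ or }\xi=\eps'.
\end{equation}

\medskip\noindent\underline{Proof of \eqref{eq:fourier}.}
Let $K$ be the dual unit ball of the norm $z\mapsto n^{-1/2}\|\cF z\|_{[r]}$ on $\R^n$. This norm is dominated by the Euclidean norm, so $\cR(K)\leq1$. By \eqref{eq:opnorm}, $\ell_*(K)\leq\sqrt{r/n}\,\E\|\cF G\|_\infty\lesssim\sqrt p$. Moreover,
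$$
\|\cF\Psi x\|_{[r]}=\sup_{y\in K}|\inr{\Gamma_{\eps'}D_\eps x,D_{\eps''}y}| .
$$
Apply Lemma~\ref{lem:signs} to the signs $\eps''$ with $V=\Gamma_{\eps'}D_\eps S$, and then use \eqref{eq:finite}.

\medskip\noindent\underline{Proof of \eqref{eq:norms}.}
For $x\in S$,
$$
n\|\Psi x\|_2^2=\|\eps'\circledast D_\eps x\|_2^2=\sum_{a+i=b+j}\eps'_a\eps'_b\eps_i\eps_jx_ix_j .
$$
In this sum $a=b$ exactly when $i=j$, and those terms add up to $n$. Regard the remaining sum as an element of $\ell_\infty(S)$. Apply (F4) first to $\eps'$, keeping the restriction $i\neq j$, and then to $\eps$, restoring the diagonal terms. With new independent copies $\tilde\eps,\tilde\eps'$, this gives
$$
n\Lq{\max_{x\in S}\bigl|\|\Psi x\|_2^2-1\bigr|}\leq16\Lq{\max_{x\in S}|\inr{\eps'\circledast D_\eps x,\ \tilde\eps'\circledast D_{\tilde\eps}x}|}.
$$
Since $\Gamma_{\eps'}^T$ is itself a convolution, the inner product equals
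$$
\inr{D_\eps x,\ (\Gamma_{\eps'}^T\tilde\eps')\circledast D_{\tilde\eps}x}.
$$
By (F3), applied to $\tilde\eps'$, we may replace $\Gamma_{\eps'}^T\tilde\eps'$ by $\op{\Gamma_{\eps'}}G$ at the cost of a constant. Independence and \eqref{eq:opnorm} then give the first inequality in
\begin{align*}
n\Lq{\max_{x\in S}\bigl|\|\Psi x\|_2^2-1\bigr|}
&\lesssim\sqrt{nq}\,\Lq{\max_{x\in S}|\inr{D_\eps x,\Gamma_GD_{\tilde\eps}x}|}\\
&\lesssim\sqrt{nq}\,\Lq{\max_{x\in S}\|\Gamma_GD_{\tilde\eps}x\|_{[p]}}\lesssim q^3\sqrt{np}.
\end{align*}
The second inequality is Lemma~\ref{lem:signs} with $K=S$ and $V=\Gamma_GD_{\tilde\eps}S$, and the third is \eqref{eq:finite}. Finally, $|t-1|\leq|t^2-1|$ for $t\geq0$.
\end{proof}

\section{Gaussian concentration and the proof of the main result}\label{sec:conv}

For $y,z\in\R^n$ let
$$
h(y,z)=\frac1m\bigl\|\phi(R_I\Gamma_Gy)-\phi(R_I\Gamma_Gz)\bigr\|_1,
$$
so that $H(x,y)=h(\Psi x,\Psi y)$. This quantity concentrates when $y$ and $z$ have well-spread Fourier transforms.

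\begin{Lemma}\label{lem:conv}
Let $r\geq1$ be an integer, let $Y\subset\R^n$ satisfy $|Y|^2\leq10^{rq}$, and put $\beta=\max_{y\in Y}\|\cF y\|_{[r]}$. Then, for any $R>0$,
$$
\Lq{\max_{y,z\in Y}\Bigl|\sqrt{\frac\pi2}\,h(y,z)-\|y-z\|_2\Bigr|}\lesssim\beta\sqrt{\frac qm}+Re^{-\lambda^2/(2R^2)}+(\cR(Y)-R)_+ .
$$
\end{Lemma}

\begin{proof}
For $y\in Y$, split $\cF y$ as in \eqref{eq:split} with $k=r$, and put $\bar y=\cF^{-1}((\cF y)^\flat)$. Conjugate coefficients have equal moduli, so $\bar y$ is real. Also,
$$
\|y-\bar y\|_2\leq\beta/\sqrt n\qquad\text{and}\qquad\op{\Gamma_{\bar y}}\leq\beta/\sqrt r .
$$
Recall that $\phi$ is $1$-Lipschitz and that $\|\cdot\|_1\leq\sqrt m\|\cdot\|_2$ on $\R^m$. The first bound therefore implies that, for all $y,z\in Y$,
$$
|h(y,z)-h(\bar y,\bar z)|\leq2\beta\op{\Gamma_G}/\sqrt{mn}.
$$
Since $\Gamma_G\bar y=\Gamma_{\bar y}G$, the second bound implies that $h(\bar y,\bar z)$ is a $2\beta/\sqrt{mr}$-Lipschitz function of $G$. By \eqref{eq:opnorm}, (F2), and (F1) with $p=rq$,
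$$
\Lq{\max_{y,z\in Y}|h(y,z)-\E h(y,z)|}\lesssim\frac{\beta\sqrt{nq}}{\sqrt{mn}}+\frac{\beta\sqrt{rq}}{\sqrt{mr}}=2\beta\sqrt{\frac qm}.
$$

It remains to compute the mean. Each row of $\Gamma_G$ is a standard Gaussian vector, so $\E h(y,z)=\E|\phi(\inr{G,y})-\phi(\inr{G,z})|$. Without $\phi$, this would equal $\sqrt{2/\pi}\|y-z\|_2$. Since $|\phi(t)-t|=(|t|-\lambda)_+$, the difference is at most
$$
2\,\E\bigl(\cR(Y)|g|-\lambda\bigr)_+\leq2(\cR(Y)-R)_++2R\,\E\bigl(|g|\mathbf 1_{\{|g|>\lambda/R\}}\bigr),
$$
where $g$ is a standard Gaussian variable. The last expectation is $\sqrt{2/\pi}\,e^{-\lambda^2/(2R^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Let $r$ be the smallest positive integer with $(N+1)^2\leq10^{rq}$. Then $p=rq\lesssim q+\log N$. The set $S=T_\theta\cup(T_\theta-T_\theta)$ satisfies $|S|\leq10^p$ and $\cR(S)\leq2R$. Put
$$
\omega=\max_{x\in S}\bigl|\|\Psi x\|_2-\|x\|_2\bigr| .
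$$
Apply Lemma~\ref{lem:conv}, conditionally on $\Psi$, to $Y=\Psi T_\theta$. We have $(\cR(Y)-R)_+\leq\omega$, and $\Psi$ changes distances in $T_\theta$ by at most $\omega$. Estimating $\beta$ and $\omega$ by Theorem~\ref{thm:inner} and using $m\leq n$, we obtain
$$
\Lq{\max_{x,y\in T_\theta}\Bigl|\sqrt{\frac\pi2}\,H(x,y)-\|x-y\|_2\Bigr|}\lesssim q^3R\sqrt{\frac pm}+Re^{-\lambda^2/(2R^2)}.
$$
Next, apply Lemma~\ref{lem:generic} conditionally on $A$, and estimate $\eta$ by Corollary~\ref{cor:osc}. Since $\|\pi x-\pi y\|_2$ differs from $\|x-y\|_2$ by at most $2\theta$, it follows that for every integer $k\geq1$,
$$
\|\Delta\|_{L_q}\lesssim(\lambda+q^3R)\sqrt{\frac pm}+\frac{\lambda(k-1)}{m}+\frac{q^{5/2}\ell_*(K_\theta)}{\sqrt k}+q^3\theta+Re^{-\lambda^2/(2R^2)}.
$$
Take $k=1+\lfloor(q^{5/2}\ell_*(K_\theta)m/\lambda)^{2/3}\rfloor$. Each of the two terms involving $k$ is then at most $(q^5\lambda\,\ell_*^2(K_\theta)/m)^{1/3}$.
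\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:moment} with $q=\lceil\gamma\log_2n\rceil\leq3\gamma\log n$. For $C\geq2$ we have $\lambda\geq R>\delta$, and hence $\theta\leq\delta/c_0$ and
$$
(\lambda+q^3R)^2(q+\log N)\lesssim q^7\lambda^2\log\max\{N,2\}.
$$
Using \eqref{eq:m}, the first three terms in Theorem~\ref{thm:moment} are thus $\lesssim C^{-1/2}\delta$, $C^{-1/3}\delta$ and $C^{-1}\delta$, respectively. Since $\delta<R/2$, the fourth is at most $R(\delta/R)^{C^2/2}\leq2^{1-C^2/2}\delta$. So $\|\Delta\|_{L_q}\leq\delta/2$ when $C$ is large enough, and Markov's inequality gives $\PP(\Delta>\delta)\leq2^{-q}\leq n^{-\gamma}$.
\end{proof}

\appendix

\section{Sets covered by a single ball}\label{app}

We show that the maximum in \eqref{eq:m} cannot be omitted, for any positive $c_0,\ldots,c_3$ that are bounded by a power of $\log n$. Take $\gamma=R=m=1$, $\delta=1/4$ and $\lambda=\max\{1,2c_1\}$, let $\theta$ be as in Theorem~\ref{thm:main}, and let
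$$
T=\{0,te_1\},\qquad t=\min\bigl\{1,\ \theta/2,\ (\delta^3/(c_3\lambda))^{1/2}\bigr\}.
$$
Then $\cN(T,\theta)=1$ and $\ell_*(K_\theta)\leq t$. For large $n$, all the hypotheses therefore hold if the maximum is replaced by $\cN(T,\theta)$.

Since $\|\Psi e_1\|_2=1$, the number $Ae_1$ is a standard Gaussian variable $g$. Hence
$$
\PP(f(0)\neq f(te_1))=\frac{\E|\phi(tg)|}{2\lambda}\geq\frac{t}{2\lambda}\PP(|g|\geq1).
$$
This is at least a negative power of $\log n$, so it exceeds $1/n$ for large $n$. On that event, $\Delta=\sqrt{2\pi}\lambda-t>\delta$.

\end{document}
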